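\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathbf{P}}
\def\Qb{\mathbf{Q}}
\def\Ex{\mathbf{E}}
\def\RR{\mathbb{R}}
\def\dd{\,{\rm d}}
\def\Ih{{\rm I}_h}
\def\ind#1{\chi_{\{#1\}}}
\def\head#1{\bigskip\noindent#1}

\begin{document}
\title{Poisson Versus Self-Exciting:\\ Elementary Proofs of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the test of a Poisson process of known intensity against contiguous
self-exciting alternatives. Dachian and Kutoyants found locally asymptotically
uniformly most powerful tests in a parametric and in a nonparametric setting.
We give short proofs of both theorems. Their main, nonparametric theorem is
reduced to the Neyman--Pearson lemma for two Poisson processes, and the only
limit theorem it needs is the normal approximation of the Poisson law. The
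parametric theorem is obtained from the limit theorems for i.i.d.\ random
variables.
\end{abstract}

\section{Introduction}

Let $X_t$ be the number of events of a point process in $(0,t]$, and suppose
that $X^T=\{X_t,\;0\leq t\leq T\}$ is observed. The basic hypothesis is that
the process is Poisson with a known intensity $S_*>0$. If the only competitors
are Poisson processes of higher intensity, then the likelihood ratio is an
increasing function of $X_T$, and one can do no better than count the events.
We are interested in the competitors introduced by Hawkes (1971), for which
each event raises the intensity of later ones.

Tests of the Poisson hypothesis are discussed by Cox and Lewis (1966), and
locally optimal tests against stationary alternatives by Davies (1977).
Dachian and Kutoyants (2006) considered self-excitation of order $T^{-1/2}$.
When its shape is known, they showed that the score test is {\sl locally
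asymptotically uniformly most powerful}. Their main result says that, when the
shape is unknown, counting the events is again optimal, in a maximin sense.

Their proofs rest on local asymptotic normality (LAN). They use a central
limit theorem for stochastic integrals, a law of large numbers checked by a
fourth-order moment calculation, and Le Cam's third lemma. The nonparametric
case requires in addition a two-dimensional limit theorem and the uniformity
of several convergences over a class of functions; this uniformity is stated
there without proof. For the likelihood theory of such processes see also
Ogata (1978) and Kutoyants (1984). Duverger and Rousseau (2026) prove LAN for
multivariate nonparametric models with bounded memory.

In this note we prove the main result (Theorem~\ref{T2}) without LAN, from two
observations. First, apart from effects at the ends of $[0,T]$, the law of
$X_T$ does not depend on the shape of the excitation. Second, if the
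excitation is spread evenly over a long interval, then the whole observed
process is close in total variation to a Poisson process of higher intensity.
So the problem reduces to the one with which we began. We also give a short
proof of the parametric result (Theorem~\ref{T1}). The two proofs are
independent, and Section~4 can be read directly after Section~2.

Several ingredients are borrowed. The flat least favorable alternative is that
of Dachian and Kutoyants (2006). The branching construction is due to Hawkes
and Oakes (1974), and its use for edge effects is familiar, e.g., from
M{\o}ller and Rasmussen (2005). The argument closest to our second observation
is that of Herrera-Mar\'{\i}n (2026). To bound from below the risk of
estimating the branching ratio, he exchanges slow excitation for a higher
baseline intensity, estimates the relative entropy by the same quadratic
inequality as in Lemma~\ref{L3}, and removes the unobserved past by a
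coupling. Our contribution is to combine such a comparison with the first
observation, which yields the optimal test and its exact limiting power.
Section~3 uses Bernstein's classical device of blocks and ends with the usual
Neyman--Pearson argument of Le Cam's theory (see van der Vaart (1998),
Chapter~15).

\section{Preliminaries}

We recall the standard facts that will be used. Let $\Pb_0$ be the law on
$[0,T]$ of the Poisson process of intensity $S_*$. A point process with
finitely many events in $[0,T]$ and with a positive predictable intensity
$S(t)=S(t,X)$, integrable in $t$ along every trajectory, has the density
\begin{equation}
\label{lik}
\exp\left\{\int_0^T\ln\frac{S(t)}{S_*}\dd X_t-\int_0^T[S(t)-S_*]\dd t\right\}
\end{equation}
with respect to $\Pb_0$ (Daley and Vere-Jones (2003), Section~7.2). If $X$ is
Poisson of intensity $\lambda$ and $f$ is predictable, then
\begin{equation}
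\label{iso}
\Ex\int_0^T f_t\dd X_t=\lambda\,\Ex\int_0^T f_t\dd t,\qquad
\Ex\left(\int_0^T f_t\,[{\rm d}X_t-\lambda\dd t]\right)^2
=\lambda\,\Ex\int_0^T f_t^2\dd t,
\end{equation}
provided that $|f|$, respectively $f^2$, is integrable in $(t,\omega)$.

Let $g\geq0$ be a function on $\RR_+$ with $\rho=\int_0^\infty g(t)\dd t<1$.
The stationary {\sl self-exciting} process with intensity
\begin{equation}
\label{hawkes}
S(t)=S_*+\int_{-\infty}^{t-}g(t-s)\dd X_s
\end{equation}
can be constructed as follows (Hawkes and Oakes (1974)). {\sl Immigrants}
arrive on $\RR$ as a Poisson process of intensity $S_*$. Every event,
immigrant or not, independently produces {\sl children}; those of an event at
$s$ form a Poisson process of intensity $g(t-s)$, $t>s$. An immigrant with all
its descendants is a {\sl family}, and $X$ counts the members of all families.
Each event has a Poisson number of children with mean $\rho$, so the rate of
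$X$ is $S_*(1+\rho+\rho^2+\cdots)=S_*/(1-\rho)$. If we keep only the families
founded after time $0$, we get the process {\sl with empty past}, for which
the integral in \eqref{hawkes} starts at $0$.

A {\sl test} is a statistic $\phi_T=\phi_T(X^T)$ with values in $[0,1]$, the
probability of rejecting the Poisson hypothesis. Pinsker's inequality
(Tsybakov (2009), Lemma~2.5) gives, for equivalent laws $\Pb,\Qb$ and any test,
\begin{equation}
\label{pinsker}
\left|\Ex_{\Pb}\phi_T-\Ex_{\Qb}\phi_T\right|^2\leq
\frac12\,\Ex_{\Qb}\ln\frac{{\rm d}\Qb}{{\rm d}\Pb}.
\end{equation}
We fix $\varepsilon\in(0,1)$ and write ${\mathscr K}_\varepsilon$ for the class
of tests with $\Ex_0\phi_T\to\varepsilon$ as $T\to\infty$. Throughout,
$\zeta\sim{\cal N}(0,1)$ and $\Pb\{\zeta>z_\varepsilon\}=\varepsilon$. The two
definitions of optimality below are those of Dachian and Kutoyants (2006),
written with lower limits so as not to presuppose that the limits exist.

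\section{One-sided parametric alternative}

Let $h\geq0$ be a known function on $\RR_+$ such that
$$
0<\Ih=\int_0^\infty h(t)^2\dd t+S_*\left(\int_0^\infty h(t)\dd t\right)^2<\infty .
$$
This covers every bounded integrable $h\geq0$ that is not null, which is the
case treated by Dachian and Kutoyants. The observed process has intensity
$$
S_*+\frac{u}{\sqrt T}\,H_t,\qquad H_t=\int_0^{t-}h(t-s)\dd X_s,
$$
and the hypotheses are
$$
{\mathscr H}_0:\ u=0,\qquad\qquad {\mathscr H}_1:\ u>0 .
$$
The power of a test is $\beta_T(u,\phi_T)=\Ex_u\phi_T$.

\head{\bf Definition 1.} A test $\phi_T^*\in{\mathscr K}_\varepsilon$ is {\sl
locally asymptotically uniformly most powerful} if, for all
$\phi_T\in{\mathscr K}_\varepsilon$ and $K>0$,
$$
\liminf_{T\to\infty}\ \inf_{0<u\leq K}
\left[\beta_T(u,\phi_T^*)-\beta_T(u,\phi_T)\right]\geq0 .
$$

Put
$$
\Delta_T=\frac{1}{S_*\sqrt{T\,\Ih}}\int_0^TH_t\,[{\rm d}X_t-S_*\dd t],\qquad
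V_T=\frac{1}{S_*^2\,T\,\Ih}\int_0^TH_t^2\dd X_t .
$$

\begin{theorem}
\label{T1}
The test $\hat\phi_T=\ind{\Delta_T>z_\varepsilon}$ is locally asymptotically
uniformly most powerful in ${\mathscr K}_\varepsilon$, and for every $u>0$
\begin{equation}
\label{pow1}
\beta_T(u,\hat\phi_T)\longrightarrow
\Pb\left\{\zeta>z_\varepsilon-u\sqrt{\Ih}\right\}.
\end{equation}
\end{theorem}

\head{\it Proof.} We work under ${\mathscr H}_0$. By time reversal, $H_t$ has
the law of $\int_0^th(s)\dd X_s$. This increases to
$\xi=\int_0^\infty h(s)\dd X_s$, and $\Ex_0\xi^2=S_*\Ih$. Hence
$m(t)=\Ex_0H_t^2/(S_*\Ih)$ increases to $1$.

\begin{lemma}
\label{L1}
Under ${\mathscr H}_0$, $\Delta_T\Longrightarrow\zeta$ and $V_T\to1$ in
probability.
\end{lemma}

\head{\it Proof.} Fix $L>0$ and let $n=\lfloor T/L\rfloor$. We erase the memory
at the beginning of each block of length $L$: put
$$
G_t=\int_{(k-1)L}^{t-}h(t-s)\dd X_s\quad\text{for }(k-1)L<t\leq kL,\quad
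k=1,\ldots,n,
$$
and $G_t=0$ for $t>nL$. Define $\tilde\Delta_T$ and $\tilde V_T$ as $\Delta_T$
and $V_T$, with $G$ in place of $H$. The contributions of the $n$ blocks to
these integrals are i.i.d., and are centered in the case of $\tilde\Delta_T$.
By \eqref{iso}, the ordinary central limit theorem and law of large numbers give
$$
\tilde\Delta_T\Longrightarrow\sigma_L\zeta,\qquad\tilde V_T\longrightarrow
\sigma_L^2,\qquad\text{where}\quad\sigma_L^2=\frac1L\int_0^Lm(t)\dd t .
$$
Since $0\leq G_t\leq H_t$, we have $(H_t-G_t)^2\leq H_t^2-G_t^2$. So
\eqref{iso} bounds both errors at once:
$$
\Ex_0(\Delta_T-\tilde\Delta_T)^2\leq\Ex_0|V_T-\tilde V_T|
=\Ex_0V_T-\Ex_0\tilde V_T\leq1-\frac{nL}{T}\,\sigma_L^2 .
$$
Let $T\to\infty$ and then $L\to\infty$. As $\sigma_L\to1$, the lemma follows.

\bigskip

In particular $\hat\phi_T\in{\mathscr K}_\varepsilon$. By \eqref{lik}, with
$x_t=uH_t/(S_*\sqrt T)$, the likelihood ratio $Z_T(u)$ satisfies
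$$
\ln Z_T(u)=u\sqrt{\Ih}\,\Delta_T-\frac{u^2\Ih}{2}\,V_T+R_T(u),\qquad
R_T(u)=\int_0^T\left[\ln(1+x_t)-x_t+\frac{x_t^2}{2}\right]{\rm d}X_t .
$$
The bracket lies between $0$ and $x_t^2\min(x_t,1)$. Hence, by \eqref{iso} and
dominated convergence,
$$
\sup_{0\leq u\leq K}\Ex_0|R_T(u)|\leq\frac{K^2}{S_*}\,
\Ex_0\left[\xi^2\min\left(\frac{K\xi}{S_*\sqrt T},1\right)\right]
\longrightarrow0 .
$$
Take any sequence $T\to\infty$ and any $u_T\to u$ in $[0,K]$. With
$a=u\sqrt{\Ih}$ and $Z_T=Z_T(u_T)$ we have shown that
$$
(\Delta_T,Z_T)\Longrightarrow(\zeta,Z),\qquad Z={\rm e}^{a\zeta-a^2/2}.
$$
Fatou's lemma for convergence in law gives
\begin{equation}
\label{low}
\liminf\beta_T(u_T,\hat\phi_T)=\liminf\Ex_0Z_T\ind{\Delta_T>z_\varepsilon}
\geq\Ex Z\ind{\zeta>z_\varepsilon}=\Pb\{\zeta>z_\varepsilon-a\}.
\end{equation}
Now let $\phi_T\in{\mathscr K}_\varepsilon$ and
$c={\rm e}^{az_\varepsilon-a^2/2}$. Since
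$(1-\phi_T)Z_T\geq\min(Z_T,c)-c\,\phi_T$,
\begin{equation}
\label{up}
\liminf\,[1-\beta_T(u_T,\phi_T)]\geq\Ex\min(Z,c)-c\,\varepsilon
=\Ex Z\ind{\zeta\leq z_\varepsilon}=\Pb\{\zeta\leq z_\varepsilon-a\}.
\end{equation}
Together, \eqref{low} and \eqref{up} give
$\liminf[\beta_T(u_T,\hat\phi_T)-\beta_T(u_T,\phi_T)]\geq0$. Every sequence in
$[0,K]$ has a convergent subsequence, so this is the optimality. Taking
$\phi_T=\hat\phi_T$ and $u_T=u$ gives \eqref{pow1}.

\section{One-sided nonparametric alternative}

Now the shape of the excitation is unknown. The observed process is stationary
with intensity
$$
S_*+\frac{1}{\sqrt T}\int_{-\infty}^{t-}u(t-s)\dd X_s .
$$
Fix $C\in(0,\infty]$. Let ${\mathscr U}_{r,N}$ be the set of measurable
functions $u$ on $\RR_+$ that vanish outside $[0,N]$ and satisfy
$0\leq u\leq C$ and $\int_0^Nu(t)\dd t=r$. Put
${\mathscr U}_r=\bigcup_N{\mathscr U}_{r,N}$. The hypotheses are
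$$
{\mathscr H}_0:\ u\equiv0,\qquad\qquad
{\mathscr H}_1:\ u\in{\mathscr U}_r,\quad r>0 .
$$
We write $\Ex_u$ for the expectation under this stationary process and
$\Ex_u^\circ$ for the expectation under its version with empty past. The power
and the guaranteed power of a test are
$$
\beta_T(u,\phi_T)=\Ex_u\phi_T,\qquad
B_T(r,N,\phi_T)=\inf_{u\in{\mathscr U}_{r,N}}\beta_T(u,\phi_T).
$$

\head{\bf Definition 2.} A test $\phi_T^*\in{\mathscr K}_\varepsilon$ is {\sl
locally asymptotically uniformly most powerful} if, for all
$\phi_T\in{\mathscr K}_\varepsilon$ and $K>0$,
$$
\liminf_{N\to\infty}\ \liminf_{T\to\infty}\ \inf_{0\leq r\leq K}
\left[B_T(r,N,\phi_T^*)-B_T(r,N,\phi_T)\right]\geq0 .
$$

In this section $\hat\phi_T$ denotes the counting test
$$
\hat\phi_T=\ind{X_T>k_T},\qquad k_T=S_*T+z_\varepsilon\sqrt{S_*T}.
$$

\begin{theorem}
\label{T2}
The test $\hat\phi_T$ is locally asymptotically uniformly most powerful in
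${\mathscr K}_\varepsilon$, and for every $u\in{\mathscr U}_r$
\begin{equation}
\label{pow2}
\beta_T(u,\hat\phi_T)\longrightarrow
\Pb\left\{\zeta>z_\varepsilon-r\sqrt{S_*}\right\}.
\end{equation}
The same holds if the power is defined by $\Ex_u^\circ$ instead of $\Ex_u$.
\end{theorem}

\head{\it Proof.} Let $0\leq r\leq K$ and $N\geq K/C$, so that the flat function
$u^*=(r/N)\,\chi_{[0,N]}$ belongs to ${\mathscr U}_{r,N}$. Let $T$ be so large
that $T>K^2$ and $k_T\geq0$, and put $\rho=r/\sqrt T<1$. Denote by $\Qb$ the law
of the Poisson process of intensity $\lambda=S_*(1+\rho)$. Under $\Qb$ the
variable $X_T$ is Poisson with mean $S_*T+rS_*\sqrt T$, so the normal
approximation gives
\begin{equation}
\label{clt}
\Ex_{\Qb}\hat\phi_T\longrightarrow
\Pb\left\{\zeta>z_\varepsilon-r\sqrt{S_*}\right\}.
\end{equation}
The case $r=0$ shows that $\hat\phi_T\in{\mathscr K}_\varepsilon$. We pass from
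the self-exciting alternatives to $\Qb$ by two lemmas.

\begin{lemma}
\label{L2}
Let $\eta=S_*N\rho/(1-\rho)$. For every $u\in{\mathscr U}_{r,N}$ and every test
$\phi_T$,
$$
\left|\Ex_u\phi_T-\Ex_u^\circ\phi_T\right|\leq\eta,\qquad
\left|\Ex_u^\circ\hat\phi_T-\Ex_{u^*}^\circ\hat\phi_T\right|\leq2\eta .
$$
\end{lemma}

\head{\it Proof.} Construct the stationary process from its families, with
$g=u/\sqrt T$. Say that a time $t$ is {\sl crossed} if some event in
$(-\infty,t]$ has a child in $(t,\infty)$. Such a parent lies in $[t-N,t]$.
This interval contains $S_*N/(1-\rho)$ events on average, and each has $\rho$
children on average. Hence $t$ is crossed with probability at most $\eta$.

If $0$ is not crossed, the families founded before $0$ have no members after
$0$, and deleting them does not change $X^T$. This gives the first inequality.

If $T$ is not crossed, the count $X_T$ of the process with empty past equals
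the total size $W$ of the families founded in $(0,T]$. Thus
$|\Ex_u^\circ\hat\phi_T-\Pb\{W>k_T\}|\leq\eta$. The number of these families is
Poisson with mean $S_*T$, and each event has a Poisson number of children with
mean $\rho$. So the law of $W$ is the same for $u$ and for $u^*$, which gives
the second inequality.

\begin{lemma}
\label{L3}
For every test $\phi_T$,
$$
\left|\Ex_{u^*}^\circ\phi_T-\Ex_{\Qb}\phi_T\right|\leq d,\qquad\text{where}\quad
d^2=\frac{r^2}{2}\left[\frac{1+\rho}{N}+\frac{S_*(N+r^2)}{T}\right].
$$
\end{lemma}

\head{\it Proof.} Let $\Pb^*$ be the law of the process with empty past
corresponding to $u^*$. Its intensity is $\mu_t=S_*+\rho\,n_t/N\geq S_*$, where
$n_t$ is the number of events in $[t-N,t)\cap(0,T]$. By \eqref{lik} and
$\ln y\leq y-1$,
$$
\ln\frac{{\rm d}\Qb}{{\rm d}\Pb^*}\leq\int_0^T\frac{\lambda-\mu_t}{\mu_t}\dd X_t
-\int_0^T(\lambda-\mu_t)\dd t .
$$
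Taking expectations with the help of \eqref{iso}, we get
$$
\Ex_{\Qb}\ln\frac{{\rm d}\Qb}{{\rm d}\Pb^*}\leq
\Ex_{\Qb}\int_0^T\frac{(\lambda-\mu_t)^2}{\mu_t}\dd t\leq
\frac{r^2}{S_*T}\int_0^T\Ex_{\Qb}\left(\frac{n_t}{N}-S_*\right)^2{\rm d}t .
$$
Under $\Qb$ the variable $n_t$ is Poisson with mean $\lambda\min(t,N)$. So
$n_t/N-S_*$ has variance at most $\lambda/N$. Its mean is $S_*\rho$ for
$t\geq N$, and is at most $S_*$ in absolute value for $t<N$. The last integral
is therefore at most $T\lambda/N+S_*^2r^2+S_*^2N$. The relative entropy is then
at most $2d^2$, and \eqref{pinsker} proves the lemma.

\bigskip

By the two lemmas, whichever of $\Ex_u$ and $\Ex_u^\circ$ defines the power, we
have for every test $\phi_T$ and every $u\in{\mathscr U}_{r,N}$
\begin{equation}
\label{comp}
\left|\beta_T(u^*,\phi_T)-\Ex_{\Qb}\phi_T\right|\leq d+\eta,\qquad
\left|\beta_T(u,\hat\phi_T)-\Ex_{\Qb}\hat\phi_T\right|\leq d+3\eta .
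\end{equation}
As $T\to\infty$ with $N$ fixed, $\eta\to0$ and $d\to r/\sqrt{2N}$, uniformly in
$r\leq K$. A given $u\in{\mathscr U}_r$ belongs to ${\mathscr U}_{r,N}$ for all
large $N$, while the left-hand side of the second inequality does not involve
$N$. That side therefore tends to $0$, and \eqref{pow2} follows from
\eqref{clt}.

It remains to compare $\hat\phi_T$ and $\phi_T$ under $\Qb$. The density
$\Lambda={\rm d}\Qb/{\rm d}\Pb_0=(1+\rho)^{X_T}{\rm e}^{-\rho S_*T}$ is
nondecreasing in $X_T$. Hence $(\hat\phi_T-\phi_T)(\Lambda-c)\geq0$, where
$$
c=(1+\rho)^{k_T}{\rm e}^{-\rho S_*T}\leq{\rm e}^{\rho(k_T-S_*T)}
\leq{\rm e}^{K|z_\varepsilon|\sqrt{S_*}} .
$$
Integration with respect to $\Pb_0$ gives the Neyman--Pearson inequality
$$
\Ex_{\Qb}\hat\phi_T-\Ex_{\Qb}\phi_T\geq c\,(\Ex_0\hat\phi_T-\Ex_0\phi_T).
$$
By \eqref{comp}, $B_T(r,N,\hat\phi_T)\geq\Ex_{\Qb}\hat\phi_T-d-3\eta$ and
$B_T(r,N,\phi_T)\leq\Ex_{\Qb}\phi_T+d+\eta$. Thus
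\begin{equation}
\label{final}
B_T(r,N,\hat\phi_T)-B_T(r,N,\phi_T)\geq-2d-4\eta
-{\rm e}^{K|z_\varepsilon|\sqrt{S_*}}\left|\Ex_0\hat\phi_T-\Ex_0\phi_T\right| .
\end{equation}
If $\phi_T\in{\mathscr K}_\varepsilon$, the infimum of the right-hand side over
$r\leq K$ tends to $-K\sqrt{2/N}$ as $T\to\infty$. Letting $N\to\infty$
completes the proof.

\head{\it Remark 1.} Inequality \eqref{final} holds for finite $T$ and $N$. It
shows that the iterated limit in Definition~2 may be replaced by a single one,
along any $N=N_T\to\infty$ with $N_T=o(\sqrt T)$.

\section{Discussions}

The proof of Theorem~\ref{T2} explains why counting is optimal. For the
counting test all shapes of excitation are asymptotically alike, and one of
them imitates an increase of the Poisson intensity, against which no test does
better. Uniformity in $u$ needs no argument, because $d$ and $\eta$ do not
depend on the shape of $u$. Neither theorem needs the excitation to be bounded.

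For fixed $N$, the bound $K\sqrt{2/N}$ on the loss of guaranteed power is not
sharp. The LAN approach bounds the limiting guaranteed power of any test in
${\mathscr K}_\varepsilon$ by
$\Pb\{\zeta>z_\varepsilon-r\sqrt{S_*+N^{-1}}\}$, which corresponds to a loss of
order $N^{-1}$. This refinement plays no role in Theorem~\ref{T2}. If it is
wanted, it follows from Theorem~\ref{T1} with $h=N^{-1}\chi_{[0,N]}$ and the
first inequality of Lemma~\ref{L2}.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}
\item Cox, D. R. and Lewis, P. A. W. (1966). {\it The Statistical Analysis of
Series of Events.} Methuen, London.

\item Dachian, S. and Kutoyants, Yu. A. (2006). Hypotheses testing: Poisson
versus self-exciting. {\it Scand. J. Statist.} {\bf 33}, 391--408.
arXiv:0903.4636.

\item Daley, D. J. and Vere-Jones, D. (2003). {\it An Introduction to the
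Theory of Point Processes}, Vol.~I, 2nd ed. Springer, New York.

\item Davies, R. B. (1977). Testing the hypothesis that a point process is
Poisson. {\it Adv. Appl. Probab.} {\bf 9}, 724--746.

\item Duverger, M. and Rousseau, J. (2026). The Bernstein--von Mises theorem
and efficiency for semiparametric inference in multivariate Hawkes processes.
arXiv:2603.23655.

\item Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting
point processes. {\it Biometrika} {\bf 58}, 83--90.

\item Hawkes, A. G. and Oakes, D. (1974). A cluster process representation of a
self-exciting process. {\it J. Appl. Probab.} {\bf 11}, 493--503.

\item Herrera-Mar\'{\i}n, M. (2026). Minimax and adaptive inference for
branching ratios under long memory. arXiv:2609.38267.

\item Kutoyants, Yu. A. (1984). {\it Parameter Estimation for Stochastic
Processes.} Heldermann, Berlin.

\item M{\o}ller, J. and Rasmussen, J. G. (2005). Perfect simulation of Hawkes
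processes. {\it Adv. Appl. Probab.} {\bf 37}, 629--646.

\item Ogata, Y. (1978). The asymptotic behaviour of maximum likelihood
estimators for stationary point processes. {\it Ann. Inst. Statist. Math.}
{\bf 30}, 243--261.

\item Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation.}
Springer, New York.

\item van der Vaart, A. W. (1998). {\it Asymptotic Statistics.} Cambridge
University Press.
\end{list}

\end{document}
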